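\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape{(\roman*)}}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\def\lam{\lambda}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title[The Upper Matching Conjecture for large graphs]{A short proof of the Upper Matching Conjecture\\ for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies, Jenssen, and Perkins proved that if $n$ is a sufficiently large multiple of $2d$, then no $d$-regular graph on $n$ vertices has more independent sets or more matchings of any given size than a disjoint union of copies of $K_{d,d}$. We give a short, elementary proof of their theorem, including its strict inequalities. The proof rests on a differential inequality for the independence and matching polynomials which holds coefficient by coefficient, and which we obtain by double counting. No cluster expansion, local limit theorem, or earlier extremal result is needed.
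\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, write $i_k(G)$ for the number of independent sets with $k$ vertices and $m_k(G)$ for the number of matchings with $k$ edges. Their generating functions
\[
\sum_{k\ge0} i_k(G)\lam^k \quad\text{and}\quad \sum_{k\ge0} m_k(G)\lam^k
\]
are the independence polynomial and the matching polynomial of $G$. When $2d$ divides $n$, let $H_{d,n}$ consist of $n/(2d)$ disjoint copies of $K_{d,d}$.

Among $d$-regular graphs on $n$ vertices, $H_{d,n}$ maximizes both polynomials at every $\lam>0$. For independent sets this is due to Kahn~\cite{Kahn}, Galvin and Tetali~\cite{GT}, and Zhao~\cite{Zhao}. For matchings it is due to Davies, Jenssen, Perkins, and Roberts~\cite{DJPR17}, and it extends the regular case of Bregman's bound~\cite{Bregman} on perfect matchings. Two conjectures assert that the comparison holds for each coefficient separately.

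\begin{conj}[Kahn~\cite{Kahn}]\label{conjInd}
If $2d$ divides $n$ and $G$ is a $d$-regular graph on $n$ vertices, then $i_k(G)\le i_k(H_{d,n})$ for every $k$.
\end{conj}

\begin{conj}[Upper Matching Conjecture; Friedland, Krop, Markstr\"om~\cite{FKM}]\label{conjMatch}
Under the same hypotheses, $m_k(G)\le m_k(H_{d,n})$ for every $k$.
\end{conj}

Davies, Jenssen, Perkins, and Roberts~\cite{DJPR18} verified both conjectures when $k>\eps n$ and $n$ is large in terms of $d$ and $\eps$. Davies, Jenssen, and Perkins~\cite{DJP} then settled the remaining sizes and obtained the following theorem. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{DJP}]\label{thmMain}
For each $d\ge2$ there is an $N$ with the following property. If $n\ge N$ is a multiple of $2d$ and $G$ is a $d$-regular graph on $n$ vertices, then for every $k$,
\[
i_k(G)\le i_k(H_{d,n}) \quad\text{and}\quad m_k(G)\le m_k(H_{d,n})\,.
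\]
Both inequalities are strict when $4\le k\le n/2$ and $G\not\cong H_{d,n}$.
\end{theorem}

\subsection{New techniques}

The known proof of Theorem~\ref{thmMain} spans three papers. Linear programming duality bounds the logarithmic derivatives of the two polynomials~\cite{DJPR17}. A stability version of that bound and a local limit theorem handle $k>\eps n$~\cite{DJPR18}. A cluster expansion in the canonical ensemble, with a further argument for graphs close to $H_{d,n}$, handles $k\le\eps n$~\cite{DJP}. We assume none of these results.

Let $Z_G$ be either polynomial and let $P=Z_{K_{d,d}}$. The bound of~\cite{DJPR17} says that
\begin{equation}\label{eqR}
R_G:=\frac{n}{2d}\,P'Z_G-PZ_G'
\end{equation}
takes non-negative values for $\lam>0$. Our main observation is that $R_G$ has non-negative \emph{coefficients}. Each coefficient gives a linear inequality between consecutive coefficients of $Z_G$, and for $k\le n/(2d)$ the signs in this inequality permit an induction on $k$. These few lines replace the cluster expansion.

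For larger $k$ there are two cases. If more than a constant number of vertices of $G$ lie outside copies of $K_{d,d}$, it is enough to compare the largest terms of the polynomials involved. Otherwise these vertices induce one of finitely many graphs, and a classical theorem of Poincar\'e on positive polynomials applies.

\subsection{Related work}

Several ideas below come from~\cite{DJPR17,DJPR18}. Section~\ref{secInd} is the occupancy argument of~\cite{DJPR17} with denominators cleared. In particular, the local polynomial $W_F$ appearing there was already shown in~\cite{DJPR17} to have non-negative coefficients; what we add is that $R_G$ inherits this property. The choice of $\lam$ that makes $k$ the most likely size in $H_{d,n}$ is also from~\cite{DJPR17}. Splitting off the $K_{d,d}$ components, and obtaining stability from local defects, are ideas of~\cite{DJPR18}, and Lemma~\ref{lemGap} is a form of the stability theorem of that paper.

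For matchings we replace the linear program of~\cite{DJPR17} by a count of paths through unmatched vertices. The weights in this count play the part of the dual variables. They solve a Stein equation for a birth--death chain (compare~\cite{BX}), although no knowledge of Stein's method is required. Finally, for $G=H_{d,n}$ the identity $R_G=0$ is the classical recurrence for the coefficients of a power of a polynomial, often named after J.~C.~P.~Miller~\cite[Section~4.7]{Knuth}.

\subsection{Organization}

Section~\ref{secOutline} states the inequality for $R_G$ and divides Theorem~\ref{thmMain} into two ranges of $k$. Section~\ref{secCoeff} derives both ranges from the inequality. We prove the inequality for independent sets in Section~\ref{secInd} and for matchings in Section~\ref{secMatch}. Section~\ref{secExt} gives a probabilistic interpretation.

\section{Proof outline for Theorem~\ref{thmMain}}\label{secOutline}

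Fix $d\ge2$. We treat the two problems together: $z_k(G)$ denotes either $i_k(G)$ throughout or $m_k(G)$ throughout, and a \emph{configuration} is correspondingly an independent set or a matching. The polynomial $Z_G=\sum_k z_k(G)\lam^k$ is multiplicative over disjoint unions. In the two cases, $P=Z_{K_{d,d}}=\sum_{j=0}^d p_j\lam^j$ is
\begin{equation}\label{eqP}
2(1+\lam)^d-1 \qquad\text{or}\qquad \sum_{j=0}^d\binom dj^2 j!\,\lam^j\,.
\end{equation}
For polynomials in $\lam$, we write $f\succeq g$ if $f-g$ has no negative coefficient.

\begin{defn}
A vertex $v$ of a $d$-regular graph is \emph{bad} if its component is not $K_{d,d}$. We set $s_v=2$ if $v$ lies in a triangle and $s_v=3$ otherwise, and we let $B_v$ be the set of vertices at distance at most $3$ from $v$.
\end{defn}

Bad vertices can be recognized locally. Let $N(v)$ be the set of neighbors of $v$, and let $N[v]=N(v)\cup\{v\}$.

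\begin{lemma}\label{lemBad}
If $v$ is bad and lies in no triangle, then there are $u,u'\in N(v)$ and $w\notin N[v]$ such that $w$ is adjacent to $u$ but not to $u'$.
\end{lemma}

\begin{proof}
Fix $u\in N(v)$, and note that $N(u)$ and $N(v)$ are disjoint. If the conclusion fails, then each vertex of $N(u)$ is adjacent to all of $N(v)$. These two sets then span a $K_{d,d}$ containing $v$, which is a component by regularity.
\end{proof}

Here is the inequality on which the proof rests.

\begin{theorem}\label{thmKey}
For every $d$-regular graph $G$ on $n$ vertices, the polynomial~\eqref{eqR} satisfies
\[
R_G\succeq\frac14\sum_{v\text{ bad}}\lam^{s_v}Z_{G-B_v}\succeq0\,.
\]
\end{theorem}

We will deduce two statements from it. In both, $G$ is a $d$-regular graph on $n=2dm$ vertices, with $m$ an integer, and $G\not\cong H_{d,n}$. Thus $Z_{H_{d,n}}=P^m$ and $G$ has a bad vertex.

\begin{theorem}\label{thmSmall}
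If $k\le m$ then $z_k(G)\le z_k(H_{d,n})$, and the inequality is strict if also $k\ge4$.
\end{theorem}

\begin{theorem}\label{thmLarge}
There is $m_0=m_0(d)$ such that if $m\ge m_0$ and $m<k\le dm$, then $z_k(G)<z_k(H_{d,n})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $N=2dm_0$, with $m_0$ large enough for both problems. Theorems~\ref{thmSmall} and~\ref{thmLarge} cover all $k\le n/2$. No configuration has size greater than $n/2$: this is clear for matchings, and an independent set of size $k$ meets $dk$ of the $dn/2$ edges.
\end{proof}

\section{From the differential inequality to the coefficients}\label{secCoeff}

In this section we assume Theorem~\ref{thmKey}.

\subsection{Small sizes}

\begin{proof}[Proof of Theorem~\ref{thmSmall}]
Let $D=P^m-Z_G=\sum_k D_k\lam^k$, so that $D_k=0$ for $k\le0$. Since $P\cdot(P^m)'=mP'\cdot P^m$, we have $PD'-mP'D=R_G$. The coefficient of $\lam^{k-1}$ in this identity gives
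\[
kD_k=[\lam^{k-1}]R_G+\sum_{j=1}^d\bigl((m+1)j-k\bigr)p_jD_{k-j}\,.
\]
For $k\le m$ every factor $((m+1)j-k)p_j$ is positive. As $R_G\succeq0$, induction gives $D_k\ge0$ in this range. Moreover $D_k>0$ whenever $D_{k-1}>0$ or $[\lam^{k-1}]R_G>0$. Since $G$ has a bad vertex, the coefficient of $\lam^2$ or of $\lam^3$ in $R_G$ is positive. Hence $D_k>0$ for $4\le k\le m$.
\end{proof}

\subsection{Large sizes}

We first integrate Theorem~\ref{thmKey}.

\begin{lemma}\label{lemGap}
There is $c=c(d)>0$ such that the following holds. If $G_0$ is a $d$-regular graph on $2da>0$ vertices, all of them bad, then $Z_{G_0}(\lam)<P(\lam)^a$ for $\lam>0$, and
\[
Z_{G_0}(\lam)\le e^{-ca}P(\lam)^a\quad\text{for }\lam\ge d^{-2}\,.
\]
\end{lemma}

\begin{proof}
The function $\log(P^a/Z_{G_0})$ vanishes at $0$, and its derivative $R_{G_0}/(PZ_{G_0})$ is positive for $\lam>0$. Put $b=2d^4$. Each $B_v$ has at most $b$ vertices and meets at most $b$ edges, so a configuration of $G_0-B_v$ is the restriction of at most $2^b$ configurations of $G_0$. For $0\le\lam\le1$ we therefore have $Z_{G_0}\le2^bZ_{G_0-B_v}$, and Theorem~\ref{thmKey} gives
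\[
\frac{R_{G_0}}{PZ_{G_0}}\ge\frac{2da\,\lam^3}{4\cdot2^bP(1)}\,.
\]
Now integrate over $[0,d^{-2}]$.
\end{proof}

Call a polynomial $\sum_{j=0}^r q_j\lam^j$ \emph{full} if $q_0,\dots,q_r$ are all positive, and \emph{log-concave} if in addition the ratios $q_j/q_{j-1}$ are non-increasing. Clearly a product of full polynomials is full. We quote two standard facts, which are the only outside results in the proof.
\begin{enumerate}
\item A product of log-concave polynomials is log-concave~\cite[Proposition~2]{Stanley}.
\item All roots of a matching polynomial are real and negative~\cite{HL}.
\end{enumerate}

Both polynomials in~\eqref{eqP} are log-concave. For the first, the ratios $p_j/p_{j-1}$ are $2d$ when $j=1$ and $(d-j+1)/j$ when $j\ge2$. For the second they are $(d-j+1)^2/j$. By~(i), $P^m$ is log-concave. We also have a factorization
\begin{equation}\label{eqFactor}
P=(1+\beta\lam)P_1\quad\text{with $\beta>0$ and $P_1$ full.}
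\end{equation}
For matchings this follows from~(ii). For independent sets it follows from $P=(y-1)(1+y+\dots+y^{d-1})$, where $y=2^{1/d}(1+\lam)$.

The last ingredient is classical, and we include the usual proof.

\begin{lemma}[Poincar\'e~\cite{Poincare}, P\'olya~\cite{Polya}]\label{lemPolya}
If a real polynomial $Q$ is positive on $[0,\infty)$ and $\beta>0$, then $(1+\beta\lam)^LQ$ is full for all sufficiently large $L$.
\end{lemma}

\begin{proof}
By rescaling $\lam$ we may take $\beta=1$. Let $Q=\sum_{j=0}^r q_j\lam^j$ with $q_r>0$, put $\ell=L+r$, and write $(x)_j=x(x-1)\cdots(x-j+1)$. For $0\le k\le\ell$,
\[
[\lam^k](1+\lam)^LQ=\binom{\ell}{k}\sum_{j=0}^r q_j\frac{(k)_j(\ell-k)_{r-j}}{(\ell)_r}\,.
\]
With $x=k/\ell$, the last sum is $\sum_j q_jx^j(1-x)^{r-j}+O(1/\ell)$, uniformly in $k$. The main term equals $(1-x)^rQ(x/(1-x))$ for $x<1$ and $q_r$ for $x=1$, so it has a positive minimum on $[0,1]$.
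\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLarge}]
Let $G_0$ be the subgraph induced by the bad vertices of $G$. It has $2da$ vertices for some integer $1\le a\le m$, and $Z_G=Z_{G_0}P^{m-a}$. With $c$ as in Lemma~\ref{lemGap}, choose $a_0=a_0(d)$ so that $(da+1)e^{-ca}<1$ whenever $a\ge a_0$.

\smallskip
\emph{Case 1: $a\ge a_0$.} Write $h_j=z_j(H_{d,n})$ and fix $\lam=h_{k-1}/h_k$. Counting configurations of size $k$ with a marked element gives $kh_k\le h_1h_{k-1}$. Since $h_1=mp_1\le md^2$ and $k>m$, it follows that $\lam\ge d^{-2}$.

For a polynomial $f\succeq0$ with coefficients $f_j$, let $\|f\|=\max_j f_j\lam^j$ be its largest term at this value of $\lam$. Log-concavity of $P^m$ gives $\|P^m\|=h_k\lam^k$. For non-zero $f,g\succeq0$ it is immediate that
\[
\|f\|\,\|g\|\le\|fg\|\le f(\lam)\|g\| \quad\text{and}\quad f(\lam)\le(1+\deg f)\|f\|\,.
\]
Together with Lemma~\ref{lemGap}, these give
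\begin{align*}
z_k(G)\lam^k\le Z_{G_0}(\lam)\|P^{m-a}\|
&\le e^{-ca}P(\lam)^a\|P^{m-a}\|\\
&\le(da+1)e^{-ca}\|P^a\|\,\|P^{m-a}\|<\|P^m\|=h_k\lam^k\,.
\end{align*}

\emph{Case 2: $a<a_0$.} There are only finitely many possibilities for $G_0$, so it suffices to find a suitable $m_0$ for each. By Lemma~\ref{lemGap}, the polynomial $P^a-Z_{G_0}$ is positive on $(0,\infty)$. It lies between $(1-e^{-ca})P^a$ and $P^a$ for large $\lam$, so its degree is exactly $da$. We may therefore write it as $\lam^sQ$, where $s\le da$ and $Q$ is positive on $[0,\infty)$. By~\eqref{eqFactor},
\[
P^m-Z_G=\lam^s\cdot P_1^{m-a}\cdot(1+\beta\lam)^{m-a}Q\,.
\]
For large $m$, Lemma~\ref{lemPolya} shows that the coefficient of $\lam^k$ here is positive for all $s\le k\le dm$. This range contains $m<k\le dm$ once $m\ge da_0$.
\end{proof}

\section{Proof of Theorem~\ref{thmKey} for independent sets}\label{secInd}

Consider pairs $(v,J)$ in which $v$ is a vertex and $J$ is an independent set of $G-N[v]$. Let $F=F(v,J)$ be the graph induced by the vertices of $N(v)$ that have no neighbor in $J$. The independent sets $I$ of $G$ with $I\setminus N[v]=J$ arise by adding to $J$ either $v$ or an independent set of $F$. Counting the pairs $(v,I)$ with weights $1$, $\mathbf 1_{v\in I}$, and $|I\cap N(v)|$ in turn, we find
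\[
nZ_G=\sum_{(v,J)}\lam^{|J|}(\lam+Z_F)\,,\qquad
Z_G'=\sum_{(v,J)}\lam^{|J|}\,,\qquad
dZ_G'=\sum_{(v,J)}\lam^{|J|}Z_F'\,.
\]
Let $A=(1+\lam)^d-1$, so that $P=1+2A$ and $d(1+A)=(1+\lam)A'$. Then
\begin{equation}\label{eqInd}
dR_G=A'\cdot nZ_G-(1+\lam)A'\cdot Z_G'-A\cdot dZ_G'=\sum_{(v,J)}\lam^{|J|}W_F\,,
\end{equation}
where $W_F=A'(Z_F-1)-AZ_F'$.

Let $q_j=i_j(F)/\binom dj$ be the probability that a uniformly random $j$-subset of $N(v)$ is an independent set of $F$. Subsets of independent sets are independent, so $q_1\ge\dots\ge q_d$. Hence
\[
W_F=\sum_{1\le i<j\le d}(j-i)\binom di\binom dj(q_i-q_j)\lam^{i+j-1}\succeq0\,.
\]
If $F$ has $f$ vertices and $e$ edges, then $i_2(F)=\binom f2-e$, and the coefficient of $\lam^2$ in $W_F$ is $\frac d2\bigl(f(d-f)+2e\bigr)$. So $W_F\succeq\frac d2\lam^2$ whenever $e>0$ or $0<f<d$.

Now let $v$ be bad, and let $J'$ be any independent set of $G-B_v$. If $v$ lies in a triangle, then $J=J'$ gives $e>0$. Otherwise take $u,u',w$ from Lemma~\ref{lemBad}. Then $J=J'\cup\{w\}$ is independent, and $F$ contains $u'$ but not $u$, so $0<f<d$. In either case, summing over $J'$ shows that $v$ contributes at least $\frac d2\lam^{s_v}Z_{G-B_v}$ to~\eqref{eqInd}, coefficient by coefficient. All other terms are $\succeq0$, and the theorem follows. \qed

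\section{Proof of Theorem~\ref{thmKey} for matchings}\label{secMatch}

Let $S_r$ and $T_r$ be the matching polynomials of $K_{r,r}$ and $K_{r,r+1}$, so that $S_0=T_0=1$. For $r\ge1$, splitting on whether a given vertex of degree $r$ is matched gives
\begin{equation}\label{eqST}
S_r=T_{r-1}+r\lam S_{r-1}\quad\text{and}\quad T_r=S_r+r\lam T_{r-1}\,.
\end{equation}
Also $P=S_d$, and marking an edge of the matching gives $P'=d^2S_{d-1}$. We begin by constructing the weights for our double count.

\begin{lemma}\label{lemWeights}
There are polynomials $\Phi(t)\in\mathbb Z[\lam]$, indexed by $t\in\mathbb Z$, such that
\begin{align}
(d-t)\Phi(t)-t(t-1)\lam\Phi(t-1)&=dS_{d-1}-tT_{d-1} &&\text{for }0\le t\le d\,,\label{eqStein}\\
\Phi(t-1)-\Phi(t)&\succeq\lam &&\text{for }1\le t\le d-1\,.\label{eqMono}
\end{align}
\end{lemma}

\begin{proof}
Define $\Phi_0(t)=1$ and $\Phi_r(t)=T_{r-1}+(r-t)\lam\Phi_{r-1}(t)$ for $r\ge1$. By induction, $\Phi_r(t)\succeq1$ for $0\le t\le r$. We show that $\Phi_r$ has the two stated properties with $d=r+1$. For $r=0$, \eqref{eqStein} reads $1-t=1-t$ and~\eqref{eqMono} is vacuous.

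Let $r\ge1$ and $0\le t\le r+1$. By the definition of $\Phi_r$, the left side of~\eqref{eqStein} is
\[
\bigl(r+1-t-t(t-1)\lam\bigr)T_{r-1}+(r+1-t)\lam\bigl[(r-t)\Phi_{r-1}(t)-t(t-1)\lam\Phi_{r-1}(t-1)\bigr]\,.
\]
We may replace the square bracket by $rS_{r-1}-tT_{r-1}$: for $t\le r$ this is the induction hypothesis, and for $t=r+1$ the bracket is multiplied by zero. By~\eqref{eqST}, the expression becomes
\[
(r+1-t)(T_{r-1}+r\lam S_{r-1})-tr\lam T_{r-1}=(r+1-t)S_r-t(T_r-S_r)=(r+1)S_r-tT_r\,,
\]
as required. For $1\le t\le r$ we have
\[
\Phi_r(t-1)-\Phi_r(t)=\lam\Phi_{r-1}(t-1)+(r-t)\lam\bigl(\Phi_{r-1}(t-1)-\Phi_{r-1}(t)\bigr)\succeq\lam\,,
\]
since the last term vanishes when $t=r$ and is $\succeq0$ by induction when $t<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmKey} for matchings]
For a matching $M$ of $G$, let $G_M$ be the graph induced by the unmatched vertices. In sums over $(M,v)$, the vertex $v$ ranges over $G_M$. We write $t_v$ for its degree in $G_M$, $\tau_v$ for the number of triangles of $G_M$ containing it, and $u\sim v$ for adjacency in $G_M$. Counting the vertices and the edges of $G_M$ gives
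\[
\sum_{(M,v)}\lam^{|M|}=nZ_G-2\lam Z_G' \quad\text{and}\quad \sum_{(M,v)}\lam^{|M|}t_v=2Z_G'\,.
\]
Since $P'=d^2S_{d-1}$ and $P=T_{d-1}+d\lam S_{d-1}$, these identities and~\eqref{eqStein} yield
\begin{equation}\label{eqMatch}
\begin{aligned}
2R_G&=\sum_{(M,v)}\lam^{|M|}(dS_{d-1}-t_vT_{d-1})\\
&=\sum_{(M,v)}\lam^{|M|}(d-t_v)\Phi(t_v)-\sum_{(M,v)}\lam^{|M|+1}\sum_{u\sim v}(t_v-1)\Phi(t_v-1)\,.
\end{aligned}
\end{equation}

The factor $d-t_v$ counts the matched neighbors $u$ of $v$. Given such a neighbor, remove from $M$ the edge $uw$ that covers it. This is a bijection from the triples $(M,v,u)$ to the pairs consisting of a matching $M^-$ and an ordered path $(v,u,w)$ in $G_{M^-}$. The degree of $v$ in $G_M$ is its degree in $G_{M^-}$ minus $1$, or minus $2$ if $vw$ is an edge. Renaming $M^-$ as $M$, and then applying~\eqref{eqMono} to the $2\tau_v$ paths from $v$ that close a triangle, we obtain
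\begin{align*}
\sum_{(M,v)}\lam^{|M|}(d-t_v)\Phi(t_v)
&=\sum_{(M,v)}\lam^{|M|+1}\sum_{u\sim v}\ \sum_{w\sim u,\ w\ne v}\Phi(t_v-1-\mathbf 1_{w\sim v})\\
&\succeq\sum_{(M,v)}\lam^{|M|+1}\Bigl(2\lam\tau_v+\sum_{u\sim v}(t_u-1)\Phi(t_v-1)\Bigr)\,.
\end{align*}
Substituting in~\eqref{eqMatch} gives
\[
2R_G\succeq\sum_{(M,v)}\lam^{|M|+1}\Bigl(2\lam\tau_v+\sum_{u\sim v}(t_u-t_v)\Phi(t_v-1)\Bigr)\,.
\]
For an edge $uv$ of $G_M$ we have $1\le t_u,t_v\le d$. By~\eqref{eqMono}, its two orientations together contribute
\[
(t_u-t_v)\bigl(\Phi(t_v-1)-\Phi(t_u-1)\bigr)\succeq\lam(t_u-t_v)^2
\]
to the inner sums. Therefore
\begin{equation}\label{eqSquares}
R_G\succeq\sum_{(M,v)}\lam^{|M|+2}\Bigl(\tau_v+\frac14\sum_{u\sim v}(t_u-t_v)^2\Bigr)\,.
\end{equation}

Now let $v$ be bad, and let $M'$ be any matching of $G-B_v$. If $v$ lies in a triangle, then $M=M'$ gives $\tau_v\ge1$. Otherwise take $u,u',w$ from Lemma~\ref{lemBad} and let $M=M'\cup\{uw\}$. Then $u'\sim v$ and $t_v=d-1$, while $t_{u'}=d$ because $u'$ is adjacent to neither $u$ nor $w$. In either case, summing over $M'$ shows that $v$ contributes at least $\frac14\lam^{s_v}Z_{G-B_v}$ to~\eqref{eqSquares}, coefficient by coefficient. All other terms are $\succeq0$.
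\end{proof}

\section{Extensions}\label{secExt}

Theorem~\ref{thmKey} does not require $2d$ to divide $n$, and it gives a fixed-size version of the occupancy bounds of~\cite{DJPR17}. Choose a configuration of size $k$ uniformly at random in the disjoint union $G\cup K_{d,d}$, assuming that one exists, and let $X$ be the number of its elements in the added copy of $K_{d,d}$. Since $R_G=\frac{n+2d}{2d}P'Z_G-(PZ_G)'$, we have
\[
[\lam^{k-1}]R_G=z_k(G\cup K_{d,d})\Bigl(\frac{n+2d}{2d}\,\mathbb EX-k\Bigr)\,.
\]
Thus $\mathbb EX\ge 2dk/(n+2d)$: at every size, a $K_{d,d}$ component receives on average at least its proportional share of the configuration.

The hypothesis that $n$ is large was used only in Case~2 of the proof of Theorem~\ref{thmLarge}. In particular, Theorem~\ref{thmSmall} establishes Conjectures~\ref{conjInd} and~\ref{conjMatch} for every $n$ in the explicit range $k\le n/(2d)$. Our argument does not settle the conjectures for small $n$ and larger $k$.

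\end{document}
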